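\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Wel}{\mathsf{Wel}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{Selling to Multiple No-Regret Buyers Without a Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller repeatedly auctions an item to $n$ buyers who bid using mean-based learning algorithms. Cai, Weinberg, Wildenhain and Zhang~\cite{CWWZ23} show that she can collect nearly the optimal welfare as revenue, provided that all values are i.i.d.\ draws from a known finite distribution. We remove every assumption on how the values are generated. One non-adaptive, anonymous, monotone auction collects the optimal welfare up to $o(T)$ over $T$ rounds, even when an \emph{adaptive adversary} picks the values. This was previously known only for a single buyer.

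For buyers with mean-based parameter $\gamma$, the loss per round is $\widetilde O(1/\log(1/\gamma))$. We show that an inverse-polylogarithmic rate is unavoidable for monotone auctions with bounded payments, already against two buyers who run Multiplicative Weights separately for each value. Without monotonicity we obtain a polynomial rate, and full surplus extraction extends to \emph{arbitrary combinatorial valuations}.
\end{abstract}

\section{Introduction}\label{sec:intro}
Buyers who meet the same seller many times often leave their bidding to a learning algorithm. Many standard algorithms are \emph{mean-based}: they rarely pull an arm whose past performance is far behind that of another arm. Braverman, Mao, Schneider and Weinberg~\cite{BMSW18} discovered that a seller can take the entire surplus of one such buyer.

Their theorem has been extended in two incomparable directions. Deng, Schneider and Sivan~\cite{DSS19a} allow adversarial values, but keep a single buyer. Cai, Weinberg, Wildenhain and Zhang~\cite{CWWZ23} allow many buyers, but need the values to be independent and identically distributed, across both buyers and rounds, according to a finite distribution known to the seller. This leaves a natural question: \emph{with several buyers, does full surplus extraction depend on a stable, symmetric market?} It does not.

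\medskip
\noindent\textbf{Main Result} (informal, see Theorem~\ref{thm:main}). For any number of mean-based buyers, a single repeated auction earns revenue arbitrarily close to the optimal welfare on every sequence of values, including sequences chosen adaptively.
\medskip

The auction obeys all the rules of the model of~\cite{CWWZ23}. The theorem covers asymmetric buyers, correlated values, continuous or unknown distributions, and buyers who come and go. Its conclusion is also stronger than a bound on total revenue: in almost every round, every buyer offers a price close to their current value.

The difficulty is that a buyer's opinion of an arm depends on how often that arm would have won, and hence on the past values of the \emph{other} buyers. In~\cite{CWWZ23} these winning probabilities are the same for all buyers and phases, and the analysis rests on the resulting cancellations. For us they are arbitrary, and an anonymous auction must still read the same meaning into an arm whoever pulls it. We run a first-price auction in which an arm's offer grows with the \emph{logarithm} of its age. Changes in competition can move the age of a buyer's favorite arm by a large factor, but this barely moves its logarithm.

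\medskip
\noindent\textbf{Rates and Multiple Items.} The logarithm has a cost. To lose only $\delta$ per round we use $\exp(\widetilde O(1/\delta))$ arms, far more than~\cite{CWWZ23} or~\cite{DSS19a} use in their settings. Our other results explain this cost.
\begin{itemize}
\item Against two buyers who run Multiplicative Weights separately for each value, a monotone auction with $K$ arms and bounded payments loses $\Omega(1/\log^5K)$ per round on some sequence. Ours loses $O(\log\log K/\log K)$. The lower bound allows adaptive, randomized and non-anonymous sellers (Section~\ref{sec:lower}).
\item Without monotonicity, polynomially many arms suffice for one item. The same construction extracts the full welfare from buyers with arbitrary, adversarially chosen valuations over bundles of several items (Section~\ref{sec:comb}).
\end{itemize}

\subsection{Related Work}\label{sec:related}
The closest works are~\cite{BMSW18,DSS19a,CWWZ23}, and we build on them directly. Making an arm attractive first and expensive later is the idea of~\cite{BMSW18}. Releasing arms one after another, and letting each stand for successively higher values, is the idea of~\cite{CWWZ23}. Their arms spend equally long at each value, and alternate between second prices and surcharges so that a winner pays their bid on average. Our arms spend geometrically increasing times at successive values. This lets us analyze each buyer with no assumption on what the others do.

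Aggarwal, Gupta, Perlroth and Velegkas~\cite{AGPV24} show that mixing a little of a randomized, strictly truthful auction into a truthful one leads mean-based buyers with persistent values to bid truthfully. Their buyers never overbid, and their benchmark is the revenue of a truthful auction. Both of our auctions use a small random component in a similar role; in Section~\ref{sec:comb} it is the random-price mechanism of Becker, DeGroot and Marschak~\cite{BDM64}. One step of our lower bound finds a time scale on which play looks stationary, in the manner of the local repetition lemma of Feige, Koren and Tennenholtz~\cite{FKT17}.

Other work exploits a single mean-based learner in general games~\cite{DSS19} and in contracts~\cite{GKS24}. A complementary line designs learners that hold the seller to Myerson's revenue~\cite{BMSW18,KSS24,Zhao26}. See~\cite{Hartline26} for a survey. To our knowledge,~\cite{CWWZ23} is the strongest previous result on full surplus extraction from several mean-based buyers.

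\section{Preliminaries}\label{sec:prelim}
We use the model of~\cite{CWWZ23}, except for how values arise. There are $n$ buyers and $T$ rounds, with one item per round. The seller fixes $K$ arms, ordered by their numerical labels. The lowest is the \emph{null arm}, which never wins or pays. If the buyers pull arms $\vec b$ in round $t$, buyer $i$ receives the item with probability $a_{i,t}(\vec b)$ and pays $p_{i,t}(\vec b)\in[0,b_i\,a_{i,t}(\vec b)]$, where $\sum_i a_{i,t}(\vec b)\le1$. An auction is \emph{monotone} if $a_{i,t}$ and $p_{i,t}$ are non-decreasing in $b_i$, and \emph{anonymous} if it is invariant under permuting the buyers. It is \emph{non-adaptive} if the rules of all rounds are fixed in advance. As in the main theorem of~\cite{CWWZ23}, buyers consider all arms, including those labeled above their value.

In each round an adversary, who sees the auction and the entire past, chooses values $v_{i,t}\in[0,1]$. The buyers then pull arms simultaneously.

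\subsection{Learners and Benchmarks}
Let $r_{ibt}(v):=v\,a_{i,t}(b;\vec b_{-i,t})-p_{i,t}(b;\vec b_{-i,t})$ be the utility that arm $b$ would have given buyer $i$ in round $t$ at value $v$. In~\cite{CWWZ23}, a buyer judges an arm by summing these rewards over all past rounds. A buyer who runs one learner per value sums only over past rounds with the same value. For i.i.d.\ values the two sums are nearly proportional. For adversarial values they need not be, so we use a definition that includes both.

\begin{definition}[Mean-Based Buyer]\label{def:mb}
Suppose buyer $i$ has a fixed partition of the possible values into at most $M$ \emph{classes}. Let $I_{i,s}$ be the set of rounds $t<s$ such that $v_{i,t}$ is in the class of $v_{i,s}$. The \emph{score} of arm $b$ in round $s$ is
\[
\sigma_{i,s}(b):=\sum_{t\in I_{i,s}}r_{ibt}(v_{i,s}).
\]
Arm $b$ \emph{trails} if $\sigma_{i,s}(b)<\max_{b'}\sigma_{i,s}(b')-\gamma T$. The buyer is \emph{$(\gamma,M)$-mean-based} if, for every $s$ and $b$, the probability that $b$ trails and is pulled by the buyer in round $s$ is at most $\gamma$.
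\end{definition}

A $\gamma$-mean-based buyer in the sense of~\cite{BMSW18,CWWZ23} is $(\gamma,1)$-mean-based. Our seller knows $M$, but not the partitions or the algorithms. Our positive results use only Definition~\ref{def:mb}, so they apply under any form of feedback.

Write $\Rev:=\sum_{t,i}p_{i,t}(\vec b_t)$ and $\OPT:=\sum_t\max_i v_{i,t}$. We call $\E[\OPT-\Rev]$ the seller's \emph{loss}. As observed in~\cite{BMSW18,CWWZ23}, a buyer who has no regret toward the null arm has utility at least $-o(T)$. So no seller earns more than $\E[\OPT]+o(T)$ from no-regret buyers.

\subsection{Multiplicative Weights}
Our lower bound concerns one specific learner. Multiplicative Weights (MW) with rate $\eta$ sees the rewards of all arms, and pulls $b$ with probability $\pi(b)\propto e^{\eta\sigma(b)}$, where $\sigma(b)$ is the total past reward of $b$. We need its standard guarantee, rescaled to our range of rewards.

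\begin{theorem}[{\cite[Theorem 2.2]{CBL06}}]\label{thm:mw}
For any reward vectors $r_1,\dots,r_N\in[-2,1]^K$, the distributions $\pi_t$ of MW satisfy
$\sum_t\langle\pi_t,r_t\rangle\ge\max_b\sum_t r_t(b)-(\ln K)/\eta-9\eta N/8$.
\end{theorem}

\section{Prior-Free Surplus Extraction from Mean-Based Buyers}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n,M\ge1$ and $m\ge2$ be integers, let $\Lambda:=2n^2Mm^4$, and suppose $\min\{T,1/\gamma\}\ge\Lambda^{m+2}$. There is a non-adaptive, anonymous, monotone auction, depending only on $n,M,m,T$, with at most $3\Lambda^{m+1}$ arms and prices at most $1+2/m$, such that for all $(\gamma,M)$-mean-based buyers and every adversary,
\[
\E[\Rev]\ \ge\ \E[\OPT]-8T/m.
\]
\end{theorem}

To recover the main theorem of~\cite{CWWZ23}, suppose $\E[\OPT]=T\cdot\Val$ for a constant $\Val>0$, and take $M=1$ and $m=\lceil8/(\delta\Val)\rceil$. Since $\gamma=o(1)$, the hypothesis holds for large $T$, and the revenue is at least $(1-\delta)T\cdot\Val$. A seller who knows an upper bound on $\gamma$ can also dispense with $\delta$, by taking the largest admissible $m$. (If there is none, the following bound is trivial.)

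\begin{corollary}\label{cor:rate}
Let $\Gamma:=\min\{T,1/\gamma\}\ge3$. Against $(\gamma,M)$-mean-based buyers and any adversary, the seller can guarantee loss
$O\big(T\log(nM\log\Gamma)/\log\Gamma\big)$.
\end{corollary}

\noindent\textbf{Additional Notation.} Throughout this section,
\[
\eps:=\frac1m,\qquad \beta:=\frac\eps n,\qquad \varphi:=\frac{\eps^2}{nM},\qquad R:=\Big\lfloor\frac T{\Lambda^{m+1}}\Big\rfloor,\qquad R_\ell:=R\Lambda^\ell .
\]
Since $R\ge T/(2\Lambda^{m+1})$ and $\beta\eps\varphi\Lambda=2$, we have
\begin{equation}\label{eq:params}
\beta\eps\varphi R_{\ell+1}=2R_\ell,\qquad R>\gamma T,\qquad R_m\le\eps T,\qquad T\le R_{m+2}.
\end{equation}

\subsection{Defining the Auction}
An arm gains score while its offer is below the buyer's value, and loses score afterwards. The other buyers control how quickly this happens. We limit their control by giving every participating buyer the item with probability at least $\beta$. We then make each level last so much longer than the previous ones that it outweighs them all, even if the arm wins with probability $\beta$ at this level and won with probability $1$ before.

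\begin{definition}[Aging First-Price Auction]
Besides the null arm, there is one arm for each \emph{release time} $e\in\{0,R,2R,\dots\}$ with $e<T$. Labels lie in $[2,3]$, and earlier release times have higher labels. In round $t$, the arm released at $e$ has \emph{age} $t-e$.
\begin{itemize}
\item An arm of age at most $0$ is \emph{dormant}, and acts like the null arm. We say that the null arm and the dormant arms offer $0$.
\item An arm of positive age is \emph{live}. Its \emph{level} is the least $\ell\ge0$ such that its age is at most $R_\ell$. Its \emph{offer} is $\ell\eps$.
\end{itemize}
The item is sold as follows.
\begin{itemize}
\item With probability $1-\eps$, it goes to the highest offer among buyers who pulled live arms (if any), with ties broken uniformly.
\item With probability $\eps$, one of the $n$ buyers is drawn uniformly, and receives it if their arm is live.
\item In both cases, a buyer who receives the item pays their offer.
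\end{itemize}
\end{definition}

\begin{observation}\label{obs:valid}
The auction is non-adaptive, anonymous and monotone. It has $K\le3\Lambda^{m+1}$ arms, and every offer is at most $1+2\eps$. A live arm receives the item with probability in $[\beta,1]$, whatever the other buyers do.
\end{observation}
\begin{proof}
By~\eqref{eq:params}, no level exceeds $m+2$. So offers are at most $1+2\eps\le2$, and respect the labels. A higher arm is older. Hence an arm above a live arm is live, offers at least as much, and wins at least as often. The payment is the offer times the winning probability, so it is monotone too. Also $K=\lceil T/R\rceil+1\le2\Lambda^{m+1}+1$. The remaining claims are immediate.
\end{proof}

\subsection{Mean-Based Behavior}
We proceed in two steps. First we set aside the few rounds in which some buyer has little recent experience with their current class. Then we show that in every other round, all arms whose offers are far from the buyer's value trail. Both steps hold for \emph{every} realization of values and play, which is why the adversary may be adaptive.

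Call round $s$ \emph{typical} if $s>R_m$ and
\begin{equation}\label{eq:typical}
\big|I_{i,s}\cap[s-R_\ell,s)\big|\ge\varphi R_\ell\qquad\text{for all }i\in[n]\text{ and }\ell\in\{1,\dots,m\}.
\end{equation}
When $M=1$, every round after $R_m$ is typical.

\begin{lemma}\label{lem:typical}
At most $3\eps T$ rounds are not typical.
\end{lemma}
\begin{proof}
Fix $i$ and $\ell$, and note that $\varphi R_\ell$ is an integer. Cut the rounds into $\lceil T/R_\ell\rceil\le2T/R_\ell$ intervals of length at most $R_\ell$. Among the rounds of one interval in which buyer $i$'s value lies in one class, only the first $\varphi R_\ell$ can violate~\eqref{eq:typical}. So at most $2M\varphi T$ rounds violate it for this $i$ and $\ell$. Summing over $i$ and $\ell$ gives $2nmM\varphi T=2\eps T$. Finally, $R_m\le\eps T$.
\end{proof}

\begin{lemma}\label{lem:offer}
In a typical round $s$, every arm that does not trail for buyer $i$ has an offer in $(v_{i,s}-3\eps,\ v_{i,s}+2\eps]$.
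\end{lemma}
\begin{proof}
Write $v:=v_{i,s}$, $\sigma:=\sigma_{i,s}$ and $j:=\lfloor mv\rfloor$, so that $j\eps\le v<(j+1)\eps$. In a round where an arm is live at level $\ell$, its reward at value $v$ is $a\cdot(v-\ell\eps)$ for some $a\in[\beta,1]$.

\emph{High offers.} Suppose $b$ has level at least $j+3$ in round $s$. Then $j+1\le m$. Arm $b$ earned positive rewards only at levels up to $j$, and these total at most $R_j$. Its present age exceeds $R_{j+2}\ge2R_{j+1}$. So throughout $[s-R_{j+1},s)$ its level was at least $j+2$, and its reward was at most $-\beta\eps$. At least $\varphi R_{j+1}$ of these rounds lie in $I_{i,s}$. By~\eqref{eq:params},
\[
\sigma(b)\le R_j-\beta\eps\varphi R_{j+1}=-R_j<-\gamma T.
\]
The null arm has score $0$, so $b$ trails. Thus an arm that does not trail offers at most $(j+2)\eps\le v+2\eps$.

\emph{Low offers.} If $j\le2$, then $v-3\eps<0$ and we are done. Otherwise let $b^*$ be the last arm released strictly before $s-R_{j-2}$, which exists because $s>R_m$. Its age is at most $R_{j-2}+R\le R_{j-1}$, so it has earned at least $\beta\eps$ in every round in which it was live. It was live throughout $[s-R_{j-2},s)$. Therefore
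\[
\sigma(b^*)\ge\beta\eps\varphi R_{j-2}=2R_{j-3}.
\]
An arm that is null, dormant, or of level at most $j-3$ has been live for at most $R_{j-3}$ rounds, so its score is at most $R_{j-3}$. It trails because $R_{j-3}>\gamma T$. Thus an arm that does not trail offers at least $(j-2)\eps>v-3\eps$.
\end{proof}

Call a round \emph{good} if every buyer's offer is within $3\eps$ of their value.

\begin{corollary}\label{cor:good}
The expected number of rounds that are not good is at most $4\eps T$.
\end{corollary}
\begin{proof}
In any round, the probability that some buyer pulls a trailing arm is at most $nK\gamma\le3n/\Lambda\le\eps$. Now apply Lemmas~\ref{lem:typical} and~\ref{lem:offer}.
\end{proof}

\subsection{Analyzing the Revenue}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The revenue of a round is at least $1-\eps$ times the highest offer. In a good round with highest value $v^*$, it is therefore at least $(1-\eps)(v^*-3\eps)\ge v^*-4\eps$. Any other round loses at most $1$. By Corollary~\ref{cor:good}, the loss is at most $8\eps T$. Observation~\ref{obs:valid} gives the other properties.
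\end{proof}

\section{A Barrier to Faster Extraction}\label{sec:lower}
We now show that a rate like that of Corollary~\ref{cor:rate} is necessary. We consider $K\le1/\gamma$ arms, since with more arms even uniformly random play satisfies Definition~\ref{def:mb}.

\begin{theorem}\label{thm:lower}
There are constants $c,\gamma_0>0$ such that the following holds whenever $T^{-1/3}\le\gamma\le\gamma_0$ and $2\le K\le1/\gamma$. There is a set $V\subset[0,1]$ of $O(\log^3K)$ values with this property. Let two buyers each run a separate copy of MW for each value in $V$, with rate $\eta=\ln(1/\gamma)/(\gamma T)$. Then for every seller who uses $K$ arms, monotone allocation rules and payments in $[0,2]$, there is a fixed sequence of values in $V$ on which
\[
\E[\Rev]\le\OPT-cT/\ln^5K .
\]
The seller may be randomized, adaptive and non-anonymous.
\end{theorem}

These buyers pull any given trailing arm with probability at most $e^{-\eta\gamma T}=\gamma$, so they are $(\gamma,|V|)$-mean-based. Theorem~\ref{thm:main}, with the largest $m$ such that $\Lambda^{m+2}\le K$, therefore applies to them. So for large $K$, the best worst-case loss with $K$ arms lies between
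\[
\Omega\big(T/\log^5K\big)\qquad\text{and}\qquad O\big(T\log\log K/\log K\big).
\]
In particular, loss $\delta T$ requires $\exp(\Omega(\delta^{-1/5}))$ arms, and loss $\gamma^{\Omega(1)}T$ is impossible.

The proof is in Appendix~\ref{app:lower}; here is the idea. A seller with small loss must allocate almost efficiently, so higher values must pull higher arms. We let some values fall asleep for $L$ rounds at a time. A learner who wakes up has not seen those rounds, and returns to arms that were winning $L$ rounds ago. A slightly higher value must pull a still higher arm, which by monotonicity was also winning then. Thus, if one value pulls arms that have been winning for $L$ rounds, a slightly higher value pulls arms that have been winning for $2L$ rounds. After $O(\log K)$ doublings, a buyer of value $3/4$ is content with an arm that has won $\Omega(T)$ times. That arm leaves substantial utility to a buyer of value $1$, which the seller cannot afford.

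\section{Combinatorial Mean-Based Buyers}\label{sec:comb}
Finally, suppose that $q$ items are for sale in each round, and let $d:=2^q-1$. A value is now any vector $v\in[0,1]^d$, with one coordinate for each non-empty bundle. An auction maps the arms pulled to payments and a lottery over assignments of disjoint bundles. There is still a null arm, but we impose no order on the arms. Rewards are expected value minus payment, Definition~\ref{def:mb} is unchanged, and $\OPT$ is the sum over rounds of the maximum welfare.

\begin{theorem}\label{thm:comb}
There is a constant $C_0$ such that the following holds. Let $m\ge2$ be an integer, and suppose $\min\{T,1/\gamma\}\ge(ndMm)^{C_0d}$. There is a non-adaptive, anonymous auction with at most $(ndMm)^{C_0d}$ arms and payments in $[0,2]$ such that, for all $(\gamma,M)$-mean-based buyers and every adversary,
\[
\E[\Rev]\ge\E[\OPT]-10nT/m.
\]
\end{theorem}

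For fixed $n$, $q$ and $M$, the loss is $O(T\cdot\Gamma^{-\Omega(1/d)})$. For one item, the auction meets every requirement of Section~\ref{sec:prelim} except monotonicity. So Theorem~\ref{thm:lower} is false without that hypothesis.

In the construction, an arm consists of a reported valuation and a phase. A small random-price sale runs in all rounds and rewards accurate reports. The main sale is pay-your-bid, but each arm takes part in it for only one short phase, which is too short for shading to pay off. Fees move the buyers from each phase's arms to the next. The proof is in Appendix~\ref{app:comb}.

\section{Conclusion}\label{sec:conclusion}
Full surplus extraction from several mean-based buyers needs no prior, symmetry, independence or stationarity (Section~\ref{sec:main}), and is not limited to one item (Section~\ref{sec:comb}). For monotone auctions with bounded payments, this generality forces slow convergence (Section~\ref{sec:lower}). Several questions remain.
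\begin{itemize}
\item What is the right power of $\log K$? Our bounds place it between $1$ and $5$.
\item Theorem~\ref{thm:lower} uses buyers who keep separate records for different values. Does a similar bound hold when $M=1$?
\item Our buyers rarely pay much more than their value, but they do pull arms with high labels. What can a prior-free seller earn from several \emph{clever} buyers~\cite{BMSW18,CWWZ23}, who refuse such arms?
\end{itemize}

\appendix
\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}
We take $\gamma_0$ small, so that $T\ge\gamma_0^{-3}$ is large. Set
\[
D:=\big\lceil\min\{32\ln K,\ \log_2(\eta T)\}\big\rceil,\qquad G:=12D,\qquad Q:=1024DG.
\]
Note that $2^D\le2\eta T\le T^{1/3}\ln T$. Let $N$ be the largest multiple of $2^{D+8}Q$ that is at most $T$, so $N\ge T/2$. For $0\le k\le D$, let $L_k:=2^{k-D-8}N$. Each $L_k$ is a multiple of $Q$, and $L_D=N/256$.

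\subsection{The Instance}
Buyer 1 has $J:=4DQ+D+2$ \emph{types}. Each type $\theta$ has an integer \emph{rank} $j$ and a value $v_\theta\in[\frac jG,\frac jG+\frac1{4G}]$. All these values are distinct.
\begin{itemize}
\item The \emph{top} type has rank $G$ and value $1$. It is always awake.
\item For $0\le k\le D$, \emph{steady type $k$} has rank $6D+3k$ and value $(6D+3k)/G$. It is always awake. These values run from $1/2$ to $3/4$.
\item For $0\le k<D$ and each residue $u$ modulo $2Q$, there are two \emph{sleepers} $(k,u,-)$ and $(k,u,+)$, of ranks $6D+3k+1$ and $6D+3k+2$. Both are asleep in round $t$ if $\lceil tQ/L_k\rceil$ is congruent to one of $u+1,\dots,u+Q-1$ modulo $2Q$. Otherwise both are awake.
\end{itemize}
In each round $t\le N$, buyer 1 draws a uniformly random type. Their value is that type's value if it is awake, and $0$ otherwise. Buyer 2 draws a uniformly random value from $\{(j-\frac12)/G:j\in[G]\}$. All draws are independent. After round $N$, both values are $0$. Let $V$ be the set of all these values, so $|V|=O(D^3)$.

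Fix a seller, and let $\Delta$ be her largest loss on a fixed sequence of values in $V$. Her loss is then at most $\Delta$ on any random sequence drawn in advance. Put $\rho:=(|V|+1)\gamma T$. We have $(\ln K)/\eta\le\gamma T$ and $9\eta T/8\le\gamma^{-2}\le\gamma T$. So by Theorem~\ref{thm:mw}, the regrets of one buyer's copies of MW sum to at most $\rho$.

Condition on the history before round $t$ and on the seller's rule for round $t$. Let $x_t(b)$ and $y_t(b)$ be buyer 1's allocation and payment for arm $b$, in conditional expectation over buyer 2's value and arm. Then $x_t$ is non-decreasing. Set $x_t\equiv0$ for $t\le0$.

Let $\sigma^\theta_t$ and $\pi^\theta_t$ be the scores and the distribution of type $\theta$'s copy of MW at the start of round $t$. For the analysis only, draw independent variables $Z_b$, one per arm and independent of the play, such that $\eta Z_b$ is standard Gumbel. Define
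\[
f^\theta_t:=\arg\max_b\ \{\sigma^\theta_t(b)+Z_b\}.
\]
By the standard Gumbel-max identity, $f^\theta_t$ has distribution $\pi^\theta_t$ conditional on the whole play. A superscript $k$ denotes steady type $k$.

Arm $b$ is \emph{on target} in round $t$ for a type of rank $j$ if $|x_t(b)-j/G|<1/(2G)$, and \emph{off target} otherwise. Since $x_t$ is non-decreasing,
\begin{equation}\label{eq:order}
\text{of two types that are on target in the same round, the higher rank has the higher arm.}
\end{equation}
Let $B$ be the expected number of pairs $(\theta,t)$, with $t\le N$ and $\theta$ awake, for which $f^\theta_t$ is off target.

\begin{claim}\label{cl:loss}
We have $B\le8G^2J(\Delta+2\rho)$. Also, $\E[\max_b\sigma^{\rm top}_s(b)]\le\Delta+2\rho$ for every $s\le N$.
\end{claim}
\begin{proof}
Let $\Wel$ be the welfare achieved and $U_i$ the utility of buyer $i$. Then
\[
\OPT-\Rev=(\OPT-\Wel)+U_1+U_2 .
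\]
By the regret bound, $\E[U_i]$ is at least the expected sum of the best final scores of buyer $i$'s copies, minus $\rho$. Each best score is non-negative because of the null arm. Hence $\E[\OPT-\Wel]\le\Delta+2\rho$.

In a round with values $v,v'$ in which buyer 1's allocation is $a$, the welfare lost is at least $|v-v'|\cdot|a-\ind[v>v']|$. If $v$ has rank $j$, then $|v-v'|\ge1/(4G)$ and $\Pr[v>v']=j/G$. So when buyer 1 draws an awake type and pulls an off-target arm, the expected welfare lost is at least $1/(8G^2)$. Each type is drawn with probability $1/J$. Hence $\E[\OPT-\Wel]\ge B/(8G^2J)$, which proves the first bound.

For the second, set all values to $0$ from round $s$ onward. This does not change the distribution of the first $s-1$ rounds. On the new instance, $\E[U_1]\ge\E[\max_b\sigma_s^{\rm top}(b)]-\rho$ and $\E[U_2]\ge-\rho$, while the loss is still at most $\Delta$.
\end{proof}

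\begin{claim}\label{cl:conc}
Let $\zeta:=L_0/(4Q)$. Let $\mathcal E$ be the event that, for all $\theta$, $b$ and $s\le N$,
\[
\Big|J\sigma^\theta_s(b)-\sum_{t<s:\ \theta\text{ awake}}\big(v_\theta x_t(b)-y_t(b)\big)\Big|\le\zeta .
\]
Then $\Pr[\mathcal E]\ge1-1/N$.
\end{claim}
\begin{proof}
The expression inside the absolute value is a martingale in $s$ with increments of size at most $3J$. By Azuma's inequality, each bound fails with probability at most $2\exp(-\zeta^2/(18J^2N))$. Here $\zeta=N/(2^{D+10}Q)$, and $J,Q=O(\log^3T)$. So $\zeta^2/(18J^2N)\ge T^{1/3}/\log^{O(1)}T$. A union bound over the $JKN$ triples finishes the proof.
\end{proof}

\subsection{The Doubling Argument}
We track how often the arm of steady type $k$ would have won during the last $L_k$ rounds:
\[
\alpha_k(s):=\frac1{L_k}\sum_{t=s-L_k}^{s-1}x_t(f^k_s)\in[0,1],\qquad S_k:=\sum_{s=1}^N\E[\alpha_k(s)].
\]
The next three claims show that some $S_k$ is large, that $S_k$ hardly decreases with $k$, and that $S_D$ is small unless $\Delta$ is large.

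The first claim applies to every steady type at every scale, so we state it in that generality. Cut $[1,N]$ into blocks of length $L_{k+1}$. For a block, let $\mu^\theta$ and $\nu^\theta$ be the averages of $\pi^\theta_t$ over its left and right halves. Let $\tau^\theta_k$ be the expectation of the average of $\TV(\mu^\theta,\nu^\theta)$ over the blocks. We will only need $\theta=0$, because higher steady types pull higher arms.

\begin{claim}\label{cl:base}
There is a $k\in\{0,\dots,D-1\}$ with $S_{k+1}\ge N/48-2B$.
\end{claim}
\begin{proof}
Write $\mu,\nu,\tau_k$ for $\mu^0,\nu^0,\tau^0_k$. We first find $k<D$ with $\tau_k\le1/4$. By the choice of $D$, one of two cases holds.

Suppose $D\ge\log_2(\eta T)$. Then $\eta L_1\le1/128$. Rewards lie in $[-2,1]$, so $\pi^0_s\ge e^{-3\eta L_1}\pi^0_t$ coordinatewise whenever $t<s\le t+L_1$. Hence $\tau_0\le3/128$.

Suppose instead that $D\ge32\ln K$. Let $h_k\in[0,\ln K]$ be the expected entropy of the average of $\pi^0_t$ over a uniformly random block of length $L_k$. By Pinsker's inequality, the entropy $H$ satisfies
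\[
H\big(\tfrac{\mu+\nu}2\big)-\tfrac12H(\mu)-\tfrac12H(\nu)
=\tfrac12\mathrm{KL}\big(\mu\,\big\|\,\tfrac{\mu+\nu}2\big)+\tfrac12\mathrm{KL}\big(\nu\,\big\|\,\tfrac{\mu+\nu}2\big)\ge\tfrac12\TV(\mu,\nu)^2.
\]
By Jensen's inequality, $h_{k+1}-h_k\ge\tau_k^2/2$. Some $k<D$ has $h_{k+1}-h_k\le1/32$, and then $\tau_k\le1/4$.

Fix this $k$, and let $L:=L_k$. Define $\alpha'(s)$ like $\alpha_{k+1}(s)$, but with $f^0_s$ in place of $f^{k+1}_s$. By~\eqref{eq:order}, $\alpha_{k+1}(s)\ge\alpha'(s)$ unless one of these two arms is off target. So $S_{k+1}\ge\sum_s\E[\alpha'(s)]-B$.

An arm that is on target for steady type $0$ has allocation at least $1/3$. Thus for all arms $b,b'$,
\[
x_t(b)\ge\tfrac13\big(\ind[b\ge b']-\ind[b'\text{ is off target for type $0$ in round }t]\big).
\]
Condition on the play and fix a block. Apply this inequality with $t$ in the left half, $s$ in the right half, and independent $b\sim\pi^0_s$ and $b'\sim\pi^0_t$. The window defining $\alpha'(s)$ contains the whole left half. Also, independent draws $b\sim\nu$ and $b'\sim\mu$ satisfy $\Pr[b\ge b']\ge\frac12-\TV(\mu,\nu)$. Therefore
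\[
\sum_{s\text{ in right half}}\E_Z[\alpha'(s)]\ge\frac L6\Big(\frac12-\TV(\mu,\nu)\Big)-\frac16\sum_{t\text{ in left half}}\Pr\nolimits_Z[f^0_t\text{ is off target}].
\]
Summing over the $N/(2L)$ blocks and taking expectations gives $\sum_s\E[\alpha'(s)]\ge N/48-B$.
\end{proof}

\begin{claim}\label{cl:step}
There are $B_0,\dots,B_{D-1}\ge0$ with $\sum_kB_k\le3B$ such that, for all $k<D$,
\[
S_{k+1}\ge S_k-L_k-4GN/Q-1-B_k.
\]
\end{claim}
\begin{proof}
Let $L:=L_k$. Fix $s\in(L,N]$, and put $t:=s-L$ and $u:=\lceil tQ/L\rceil\bmod 2Q$. Denote the sleepers $(k,u,\pm)$ by $\pm$. They are awake in round $s$, in every positive round of $[t-L,t]$, and in exactly $L/Q$ rounds of $[t,s)$. Suppose that $\mathcal E$ holds, and that the five arms
\[
f^k_t,\quad f^-_t,\quad f^k_s,\quad f^+_s,\quad f^{k+1}_s
\]
are on target in their respective rounds. By~\eqref{eq:order}, $f^-_t>f^k_t$ and $f^{k+1}_s>f^+_s>f^k_s$.

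We first show that the waking sleeper's arm has nearly as good a past as $f^-_t$:
\begin{equation}\label{eq:wake}
\sum_{r=t-L}^{t-1}\big(x_r(f^-_t)-x_r(f^+_s)\big)\le8GL/Q.
\end{equation}
This is clear if $f^+_s\ge f^-_t$, so assume $f^+_s<f^-_t$. Let $X$ and $Y$ be the sums of $x_r(f^-_t)-x_r(f^+_s)$ and of $y_r(f^-_t)-y_r(f^+_s)$, over all rounds $r<t$ in which the two sleepers are awake. Every term of $X$ is non-negative, so $X$ is at least the left side of~\eqref{eq:wake}. Let $W:=J(Z_{f^-_t}-Z_{f^+_s})$. Type $-$ prefers $f^-_t$ in round $t$, and type $+$ prefers $f^+_s$ in round $s$. On $\mathcal E$, this gives
\[
v_-X-Y+W\ge-2\zeta,\qquad v_+X-Y+W\le2\zeta+3L/Q,
\]
where $3L/Q$ accounts for the awake rounds in $[t,s)$. Subtracting, $(v_+-v_-)X\le4L/Q$. Since $v_+-v_-\ge1/(2G)$, inequality~\eqref{eq:wake} follows.

Now split the window of $\alpha_{k+1}(s)$ into $[t,s)$ and $[t-L,t)$. On the first part, use $f^{k+1}_s>f^k_s$. On the second, use $f^{k+1}_s>f^+_s$, then~\eqref{eq:wake}, then $f^-_t>f^k_t$. We obtain
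\[
\alpha_{k+1}(s)\ge\tfrac12\alpha_k(s)+\tfrac12\alpha_k(s-L)-4G/Q.
\]
If our suppositions fail, this still holds after subtracting $1$ from the right side. Let $B_k$ be the expected number of $s\in(L,N]$ for which one of the five arms is off target. Sum over $s\in(L,N]$ and take expectations. Each of the two sums of $\alpha_k$ omits only $L$ terms of $S_k$, and failure of $\mathcal E$ costs at most $1$ by Claim~\ref{cl:conc}. This gives the stated inequality.

Over all $k$ and $s$, each pair of a steady type and a round is used at most three times. Each pair of a sleeper and a round is used at most once, and only if the sleeper is awake. So $\sum_kB_k\le3B$.
\end{proof}

\begin{claim}\label{cl:end}
$S_D\le1024J(\Delta+3\rho)+N/Q+1$.
\end{claim}
\begin{proof}
The top type and steady type $D$ are always awake, and their values differ by $1/4$. So on $\mathcal E$,
\[
J\big(\sigma^{\rm top}_s(f^D_s)-\sigma^D_s(f^D_s)\big)\ge\tfrac14L_D\,\alpha_D(s)-2\zeta .
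\]
The null arm has score $0$, so
\[
\E_Z[\sigma^D_s(f^D_s)]=\frac1\eta\Big(\ln\sum_be^{\eta\sigma^D_s(b)}-H(\pi^D_s)\Big)\ge-\frac{\ln K}\eta\ge-\rho .
\]
The event $\mathcal E$ does not depend on $Z$. Since $L_D=N/256$ and $8\zeta/L_D\le1/Q$, on $\mathcal E$ we have
\[
\E_Z[\alpha_D(s)]\le\frac{1024J}N\Big(\max_b\sigma^{\rm top}_s(b)+\rho\Big)+\frac1Q .
\]
Off $\mathcal E$, the left side is at most $1$ and the right side is non-negative. Take expectations, apply Claims~\ref{cl:loss} and~\ref{cl:conc}, and sum over $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $\sum_{k<D}L_k\le N/256$ and $4DGN/Q=N/256$. So Claims~\ref{cl:base} and~\ref{cl:step} give
\[
S_D\ge N/48-N/128-D-5B.
\]
Combine this with Claims~\ref{cl:loss} and~\ref{cl:end}. Since $Q\ge12288$ and $T$ is large,
\[
N/100\le(40G^2+1024)\,J\,(\Delta+3\rho).
\]
As $G^2J=O(D^5)$, we get $\Delta+3\rho=\Omega(T/D^5)$. Now $\rho=O(D^3\gamma T)$ and $D=O(\log(1/\gamma))$. So for small enough $\gamma_0$, the term $3\rho$ is at most half of this lower bound. Hence $\Delta=\Omega(T/D^5)=\Omega(T/\ln^5K)$.
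\end{proof}

\section{Omitted Proofs from Section~\ref{sec:comb}}\label{app:comb}
The notation of this appendix is independent of that above. Norms are Euclidean. Set
\[
\eps:=\frac1m,\quad \varphi:=\frac\eps{nM},\quad \lambda:=\frac\eps{2nd},\quad f:=\lambda\varphi\eps^2,\quad R:=\lfloor\lambda f\varphi^2T\rfloor,\quad \mu:=f\varphi R,\quad h:=\frac1{\lceil8T/\mu\rceil}.
\]
Cut the rounds into $P:=\lceil T/R\rceil$ phases of length $R$; the last may be shorter.

\begin{definition}[Dated Report Auction]
Besides the null arm, there is an arm $(\tau',w)$ for each \emph{date} $\tau'\in[P]$ and \emph{report} $w\in\{h,2h,\dots,1\}^d$. A round of phase $\tau$ runs as follows.
\begin{itemize}
\item With probability $1-\eps$, run the \emph{main sale} among the buyers whose date is $\tau$. Choose uniformly among the assignments that maximize their reported welfare. Each buyer who receives a bundle pays their report for it.
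\item With probability $\eps$, run the \emph{random-price sale}. Draw a buyer, a non-empty bundle $S$ and a price in $[0,1]$, uniformly and independently. If the buyer's arm is not null and $w_S$ is at least the price, they buy $S$ at that price.
\item In either case, a buyer with date $\tau'>\tau$ pays a fee of $f$, and a buyer with date $\tau'<\tau$ pays a fee of $1$.
\end{itemize}
\end{definition}

The auction is non-adaptive and anonymous, and payments lie in $[0,2]$. For one item, every non-null arm wins with probability at least $\eps h/n$, so labels of at least $2n/(\eps h)$ satisfy the payment constraint of Section~\ref{sec:prelim}.

Both $P$ and $1/h$ are $(ndMm)^{O(1)}$, and $K=1+Ph^{-d}$. So for a large enough $C_0$, we have $K\le(ndMm)^{C_0d}$, and the hypothesis of Theorem~\ref{thm:comb} ensures
\[
\varphi R\ge1,\qquad \gamma T\le\mu/4,\qquad nK\gamma\le\eps .
\]

\begin{lemma}\label{lem:comb}
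Let buyer $i$ have value $v$ in round $s$ of phase $\tau$. Let $C:=|I_{i,s}|$, and let $c$ be the number of rounds of $I_{i,s}$ in phase $\tau$. Suppose $C\ge\varphi T$ and $c\ge\varphi R$. If an arm does not trail, then either it is $(\tau,w)$ with $\|w-v\|\le\eps$, or it is the null arm and $\|v\|\le2\eps$.
\end{lemma}
\begin{proof}
In every round, the random-price sale contributes
\[
\frac\eps{nd}\sum_S\Big(v_Sw_S-\frac{w_S^2}2\Big)=\lambda\big(\|v\|^2-\|v-w\|^2\big)
\]
to the reward of an arm with report $w$. Put $\sigma^*:=C\lambda\|v\|^2-f(C-c)$. Choose a report $w^*$ within $h$ of $v$ in each coordinate. Arm $(\tau,w^*)$ has score at least $\sigma^*-C\lambda dh^2-hR\ge\sigma^*-2hT\ge\sigma^*-\mu/4$. So every arm with score below $\sigma^*-\mu/2$ trails.

Consider an arm $(\tau',w)$. Let $z:=\|v-w\|$, and let $F$ be its total fee over the rounds of $I_{i,s}$. The arm enters the main sale in at most $R$ rounds, and gains at most $z$ from it in each. So its score is at most
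\[
\sigma^*+\big(Rz-C\lambda z^2\big)-\big(F-f(C-c)\big).
\]
Note that $Rz-C\lambda z^2\le R^2/(4C\lambda)\le\mu/4$. There are three cases.
\begin{itemize}
\item If $\tau'>\tau$, then $F-f(C-c)=fc\ge\mu$. The arm trails.
\item If $\tau'<\tau$, then $F\ge c+f(C-c-R)$. So $F-f(C-c)\ge(\varphi-f)R\ge\mu$, and the arm trails.
\item If $\tau'=\tau$, then $F=f(C-c)$. Suppose $z>\eps$. Since $R\le\lambda\varphi\eps T/2$, we have $C\lambda z^2-Rz\ge\lambda\varphi\eps^2T/2=fT/2>\mu/2$. The arm trails.
\end{itemize}
Finally, if $\|v\|>2\eps$, then $\sigma^*\ge C(4\lambda\eps^2-f)\ge3fT>\mu/2$. In that case the null arm trails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
For each buyer and class, at most $\lceil\varphi T\rceil\le2\varphi T$ rounds have $C<\varphi T$, and at most $P\lceil\varphi R\rceil\le4\varphi T$ rounds have $c<\varphi R$. So Lemma~\ref{lem:comb} applies to all buyers in all but $6nM\varphi T=6\eps T$ rounds. The expected number of rounds in which some buyer pulls a trailing arm is at most $nK\gamma T\le\eps T$. Each of these exceptional rounds loses at most $n$.

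In any other round, take an optimal assignment, of welfare $W\le n$, and remove the buyers who pulled the null arm. By Lemma~\ref{lem:comb}, the remaining buyers are all in the main sale, and the reported welfare of what remains is at least $W-2n\eps$. The revenue is therefore at least $(1-\eps)(W-2n\eps)\ge W-3n\eps$. The total loss is at most $7n\eps T+3n\eps T=10nT/m$.
\end{proof}

\end{document}
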